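\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Dt{\partial_t}
\def\eb{\varepsilon}

\title[The Cahn-Hilliard equation in uniformly local spaces]
{An elementary proof of global well-posedness in uniformly local spaces for the Cahn-Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pennant and Zelik on the global existence and polynomial growth of infinite-energy solutions of the Cahn-Hilliard equation in $\R^3$. The chemical potential is controlled on large cubes by the inequalities of Chebyshev and Poincar\'e, and the key estimate uses neither Sobolev embeddings nor interpolation. The argument works in every dimension, needs no growth restriction on the nonlinearity, and lowers the bound on the local energy in $\R^3$ from $t^4$ to $t^{3/2}$. Short proofs of uniqueness and of the existence theorem for singular potentials are also included.
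\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cahn-Hilliard equation
\begin{equation}\label{CH}
\Dt u=\Delta\mu,\qquad \mu=-\Delta u+f(u)+g,\qquad u\big|_{t=0}=u_0
\end{equation}
in $\R^d$, with data $u_0(x)$ and $g(x)$ which need not decay at infinity.

In a bounded domain, global existence for \eqref{CH} comes from the decay of the free energy, see \cite{CMZ,Te}. For solutions in $H^1(\R^d)$, we refer to \cite{CR}. When the total energy is infinite, it has to be localized by a weight. This creates error terms which contain $\mu$, whereas the dissipation controls only $\nabla\mu$. In a cylinder with Dirichlet boundary conditions, the Poincar\'e inequality closes this gap, and Eden, Kalantarov and Zelik \cite{EKZ} built the theory of infinite-energy solutions on that fact.

The whole space has no such inequality. Caffarelli and Muler \cite{CM} obtained an $L^\infty$-bound for nonlinearities which are linear for large $|u|$. The general case in $\R^3$, including $f(u)=u^3-u$, was settled by Pennant and Zelik \cite{PZ}. Assuming that $|f|\le\alpha(1+|F|)$, where $F'=f$, they showed that a global solution exists and that its local energy grows no faster than $t^4$. To handle $\mu$, they derive a weighted $L^6$-estimate for $f(u)$, combine it with the Sobolev inequality, and interpolate between weighted $L^1$ and $L^6$ spaces. The weight has to be polynomial, with a power matched to the exponents of this interpolation. We know of no other proof of their theorem.

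Our aim is to show that this whole chain can be replaced by one observation. If the mean energy on a cube is bounded, then, by Chebyshev's inequality, $f(u)$ is bounded on half of that cube. This half can play the role of the Dirichlet boundary, because a function is controlled on a cube by its gradient and its values on any set of half the measure. The latter form of the Poincar\'e inequality is familiar from the regularity theory of De Giorgi \cite{DG}. Thus, the large values of $f(u)$ never have to be estimated, and the ordinary exponential weight suffices.

The other ingredients are known. The weighted energy identity and the multiplier which bounds the second derivatives of $u$ are those of \cite{EKZ,PZ}. The idea of adapting the width of the weight to the data and to the time interval is taken from \cite{PZ}; see also \cite{GS} for the comparison of energy flux and dissipation in other extended systems.

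The plan is as follows. Section \ref{s2} fixes the notation. Section \ref{s3} contains the complete proof of the main theorem \cite[Theorem 3.1]{PZ}, in a stronger form and including the construction of the solution. The last two sections are complements. Section \ref{s4} proves uniqueness, and Section \ref{s5} shows that the same key estimate covers singular potentials.

\section{Preliminaries: uniformly local spaces and weights}\label{s2}

We write $B_{x_0}$ for the unit ball centered at $x_0$ and $H^s$ for $H^s(\R^d)$. Integrals without a specified domain are taken over $\R^d$. An $r$-cube is a cube of side $r$ with edges parallel to the axes.

\begin{definition}
The uniformly local spaces $W^{k,p}_b$, $L^p_b:=W^{0,p}_b$ and $L^2_{b,T}$ are given by the norms
$$
\|h\|_{W^{k,p}_b}:=\sup_{x_0}\|h\|_{W^{k,p}(B_{x_0})},\qquad
\|h\|_{L^2_{b,T}}:=\sup_{x_0}\|h\|_{L^2((0,T)\times B_{x_0})}.
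$$
For $r\ge2$, we denote by $\langle h\rangle_r$ the supremum of $r^{-d}\int_Q|h|$ over all $r$-cubes $Q$.
\end{definition}

The space-time norm in \cite{PZ} uses time windows of unit length, so it is dominated by ours and is equivalent to it for fixed $T$. Since an $r$-cube contains a unit ball and is covered by $Cr^d$ unit balls,
\begin{equation}\label{cover}
r^{-d}\|h\|_{L^1_b}\le\langle h\rangle_r\le C\|h\|_{L^1_b}.
\end{equation}

We use only the weights
\begin{equation}\label{weight}
\varphi(x)=\varphi_{\eb,x_0}(x):=\exp\big(-\sqrt{1+\eb^2|x-x_0|^2}\big),\qquad |D^k\varphi|\le C_k\eb^k\varphi .
\end{equation}
Let $\eb r\le1$. Then $\max_Q\varphi\le C\min_Q\varphi$ on every $r$-cube $Q$. In particular, $\varphi\ge1/C$ on the $r$-cube centered at $x_0$. Summing over a tiling of $\R^d$, we also see that, for $h_1,h_2\ge0$,
\begin{equation}\label{sum}
\int_Qh_1\le\int_Qh_2\ \text{ for all $r$-cubes $Q$}\quad\Longrightarrow\quad\int\varphi h_1\le C\int\varphi h_2.
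\end{equation}
The choice $h_1=|h|$, $h_2\equiv\langle h\rangle_r$ gives
\begin{equation}\label{mean}
\int\varphi|h|\le C\eb^{-d}\langle h\rangle_r.
\end{equation}
The constants $C$ in this section depend only on $d$.

\section{The key estimate and global existence}\label{s3}

Let $f=f_0+\psi$, where $f_0$ and $\psi$ are locally Lipschitz on $\R$ and
\begin{equation}\label{f}
f_0(0)=0,\qquad f_0'\ge1,\qquad|\psi|+|\psi'|\le K
\end{equation}
for some $K\ge1$. Let $F$ and $F_0$ be the antiderivatives of $f$ and $f_0$ which vanish at zero. Then $F_0$ is convex and
\begin{equation}\label{F}
F_0(s)\ge\tfrac12s^2,\qquad|F(s)-F_0(s)|\le K|s|\le\tfrac12F_0(s)+K^2,
\end{equation}
so $1+|F|$ and $1+F_0$ are comparable. The size of the nonlinearity enters only through the finite increasing function
\begin{equation}\label{omega}
\omega(\lambda):=\lambda+\max\{f_0(s)^2:\ F_0(s)\le\lambda\},\qquad\lambda\ge0.
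\end{equation}

As in \cite{PZ}, the phase space $\Phi_b$ consists of the functions for which
$$
\|u\|_{\Phi_b}:=\|u\|^2_{W^{1,2}_b}+\|F(u)\|_{L^1_b}<\infty.
$$
A \emph{solution} on $[0,T]$ is a function $u$ such that
\begin{equation}\label{sol}
\sup_{t\in[0,T]}\|u(t)\|_{\Phi_b}<\infty,\qquad u\in C([0,T],L^2_{loc}),\qquad\mu,\nabla\mu\in L^2_{b,T},
\end{equation}
$f(u)$ is locally integrable, and \eqref{CH} holds in the sense of distributions. It is \emph{global} if this is true for every $T$.

\begin{theorem}\label{main}
Let \eqref{f} hold, $g\in L^2_b$, $u_0\in\Phi_b$, and put $M:=1+\|g\|^2_{L^2_b}+\|u_0\|_{\Phi_b}$. Then \eqref{CH} has a global solution such that, for all $T\ge0$,
\begin{equation}\label{est}
\|u(T)\|_{\Phi_b}+\|\nabla\mu\|^2_{L^2_{b,T}}\le CM\Big(1+T\,\frac{\omega(CM)}M\Big)^{d/2},
\end{equation}
where $C$ depends only on $d$ and $K$. If, in addition, $|f|\le\alpha(1+|F|)$, then
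\begin{equation}\label{estPZ}
\|u(T)\|_{\Phi_b}+\|\nabla\mu\|^2_{L^2_{b,T}}\le C_\alpha(1+T)^{d/2}M^{1+d/2}.
\end{equation}
\end{theorem}

For $d=3$, the right-hand side of \eqref{estPZ} is at most a constant multiple of
$$
(1+T^4)\big(1+\|g\|^2_{L^6_b}+\|u_0\|_{\Phi_b}\big)^{5/2},
$$
so Theorem \ref{main} contains \cite[Theorem 3.1]{PZ}.

\begin{proof}
The additional assumption and \eqref{F} give $\omega(\lambda)\le C_\alpha(1+\lambda)^2$, so \eqref{estPZ} follows from \eqref{est}.

We first prove \eqref{est} when $f$ is globally Lipschitz and $u_0,g\in H^1$. In this case existence is routine. The map $u\mapsto f(u)-f(0)+g$ is Lipschitz from $H^1$ to $L^2$, and $\Delta\exp(-t\Delta^2)$ maps $L^2$ to $H^1$ with norm at most $C(t^{-1/2}+t^{-3/4})$. Hence Duhamel's formula defines a contraction on time intervals of a fixed length, and there is a solution $u\in C([0,\infty),H^1)$. Since $\Dt u+\Delta^2u=\Delta(f(u)+g)\in L^2(0,T;H^{-1})$, the linear energy estimate gives
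\begin{equation}\label{reg}
u\in L^2(0,T;H^3),\quad\Dt u\in L^2(0,T;H^{-1}),\quad\mu-f(0)\in L^2(0,T;H^1).
\end{equation}

Put $G:=K+|g|$. For a scale $r\ge2$ to be chosen later, we introduce the energy density and its largest mean value:
$$
e:=\tfrac12|\nabla u|^2+F(u)+gu+2G^2,\qquad Y(t):=\langle e(t)\rangle_r.
$$
By \eqref{F}, $|F(u)+gu-F_0(u)|\le G|u|\le\frac12F_0(u)+G^2$, and so
\begin{equation}\label{e}
\tfrac12\big(|\nabla u|^2+F_0(u)\big)+G^2\le e\le3\big(|\nabla u|^2+F_0(u)+G^2\big).
\end{equation}
Thus $Y(0)\le CM$ by \eqref{cover}. The function $Y$ is continuous, because $u$ is continuous in $H^1$ and $f$ is Lipschitz. The following lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $\varphi=\varphi_{\eb,x_0}$ with $\eb r\le1$. Then, for almost every $t$,
\begin{equation}\label{keyest}
\int\varphi\big(\mu^2+|D^2u|^2+e\big)\le Cr^2\int\varphi|\nabla\mu|^2+C\eb^{-d}\omega(4Y).
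\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be an $r$-cube. By \eqref{e}, the mean of $F_0(u)$ over $Q$ is at most $2Y$. By Chebyshev's inequality, the set
$$
A:=\{x\in Q:\ F_0(u(x))\le4Y\}
$$
has measure at least $|Q|/2$. On this set $f_0(u)^2\le\omega(4Y)$, and therefore
$$
\mu^2\le3\big(|\Delta u|^2+G^2+\omega(4Y)\big)\quad\text{on }A.
$$
We integrate $\mu(x)^2\le2|\mu(x)-\mu(y)|^2+2\mu(y)^2$ over $x\in Q$, $y\in A$ and apply the Poincar\'e inequality $\int_Q\int_Q|\mu(x)-\mu(y)|^2\le Cr^2|Q|\int_Q|\nabla\mu|^2$. This gives
$$
\int_Q\mu^2\le Cr^2\int_Q|\nabla\mu|^2+4\int_A\mu^2.
$$
By \eqref{sum}, the last two inequalities imply
\begin{equation}\label{mu}
\int\varphi\mu^2\le C\int\varphi\big(r^2|\nabla\mu|^2+|D^2u|^2+e+\omega(4Y)\big).
\end{equation}

To bound $D^2u$, we multiply the equation for $\mu$ by $-\operatorname{div}(\varphi\nabla u)$ and integrate by parts:
$$
\int\varphi|D^2u|^2+\int\varphi\nabla f(u)\cdot\nabla u
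=\int\varphi\nabla\mu\cdot\nabla u-\int(D^2u\,\nabla u)\cdot\nabla\varphi+\int g\operatorname{div}(\varphi\nabla u).
$$
Since $f'\ge-K$ and $|\nabla\varphi|\le C\varphi$, Young's inequality and \eqref{e} give
\begin{equation}\label{D2}
\int\varphi|D^2u|^2\le C\int\varphi\big(|\nabla\mu|^2+e\big).
\end{equation}
Finally, $\int\varphi(e+\omega(4Y))\le C\eb^{-d}\omega(4Y)$ by \eqref{mean}, because $Y\le\omega(4Y)$. Together with \eqref{mu} and \eqref{D2}, this proves the lemma.
\end{proof}

We now differentiate the weighted energy:
$$
\frac d{dt}\int\varphi e=\big\langle\Dt u,\ \varphi\mu-\nabla\varphi\cdot\nabla u\big\rangle.
$$
(This is justified by mollifying $u$ in $x$. By \eqref{reg}, the first factor converges strongly in $L^2(0,T;H^{-1})$ and the second one weakly in $L^2(0,T;H^1)$.) We insert $\Dt u=\Delta\mu$ and use \eqref{weight}, Young's inequality and the lemma:
\begin{align*}
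\frac d{dt}\int\varphi e+\int\varphi|\nabla\mu|^2
&=\int\nabla\mu\cdot\big(\nabla(\nabla\varphi\cdot\nabla u)-\mu\nabla\varphi\big)\\
&\le\frac12\int\varphi|\nabla\mu|^2+C\eb^2\int\varphi\big(\mu^2+|D^2u|^2+e\big)\\
&\le\Big(\frac12+C_1\eb^2r^2\Big)\int\varphi|\nabla\mu|^2+C\eb^{2-d}\omega(4Y).
\end{align*}
Fix $\delta\in(0,1]$ with $C_1\delta^2\le\frac14$ and take $\eb=\delta/r$. Integration in time and \eqref{mean} yield
\begin{equation}\label{int}
\int\varphi e(t)+\frac14\int_0^t\!\!\int\varphi|\nabla\mu|^2\le Cr^d\Big(M+\frac1{r^2}\int_0^t\omega(4Y(s))\,ds\Big).
\end{equation}
Since $\varphi\ge1/C$ on the $r$-cube centered at the arbitrary point $x_0$, it follows that
\begin{equation}\label{closed}
Y(t)+r^{-d}\|\nabla\mu\|^2_{L^2_{b,t}}\le C_2\Big(M+\frac1{r^2}\int_0^t\omega(4Y(s))\,ds\Big),
\end{equation}
where $C_2$ depends only on $d$ and $K$. Given $T$, we choose
$$
r^2:=4+T\,\frac{\omega(8C_2M)}M.
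$$
If $t\le T$ and $Y\le2C_2M$ on $[0,t)$, then the right-hand side of \eqref{closed} is strictly less than $2C_2M$. So the continuous function $Y$ cannot reach the value $2C_2M$ on $[0,T]$, and both sides of \eqref{closed} stay below it. By \eqref{F}, \eqref{e} and \eqref{cover}, $\|u\|_{\Phi_b}\le C\|e\|_{L^1_b}\le Cr^dY$. This proves \eqref{est} in the Lipschitz case.

Note that the argument remains valid if $M$ is replaced by a larger number and $\omega$ by a larger increasing function. Note also that \eqref{keyest} and \eqref{int} bound $\mu$, $D^2u$, and hence $f(u)=\mu+\Delta u-g$, in $L^2_{b,T}$ in terms of $d$, $K$, $T$, $M$ and $\omega$.

It remains to approximate general data. Let $I_n:=[-n,n]$ and define $f_{0,n}$ by
$$
f_{0,n}=f_0\ \text{ on }I_n,\qquad f_{0,n}'=1\ \text{ outside }I_n,\qquad f_{0,n}\in C(\R).
$$
Then $f_n:=f_{0,n}+\psi$ is globally Lipschitz and satisfies \eqref{f}, and $F_{0,n}\le F_0$. The function $f_{0,n}^2-2F_{0,n}$ is constant on each component of $\R\setminus I_n$. Therefore, if $F_{0,n}(s)\le\lambda$ and $b$ is the point of $I_n$ nearest to $s$, then $F_0(b)\le\lambda$ and $f_{0,n}(s)^2\le f_0(b)^2+2\lambda$. Thus $\omega_n\le3\omega$.

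Let $\chi\in C_0^\infty(\R^d)$ satisfy $0\le\chi\le1$ and $\chi=1$ near the origin. Put $u_{0,n}:=\chi(\cdot/n)u_0$, and let $g_n$ be the mollification of $\chi(\cdot/n)g$ at scale $1/n$. These functions belong to $H^1$ and converge to $u_0$ and $g$ in $L^2_{loc}$. Moreover, $F_{0,n}(u_{0,n})\le F_0(u_0)$ and $\|g_n\|_{L^2_b}\le\|g\|_{L^2_b}$, so $M_n\le CM$.

Hence the corresponding solutions $u_n$ satisfy all the above bounds uniformly in $n$. In particular, for every ball $B$ and every $T$, the sequence $u_n$ is bounded in $L^\infty(0,T;H^1(B))$ and $\Dt u_n=\Delta\mu_n$ is bounded in $L^2(0,T;H^{-1}(B))$. By the Aubin-Lions-Simon lemma \cite[Corollary 4]{Si}, these two bounds imply precompactness in $C([0,T],L^2(B))$. Along a diagonal subsequence, for all $B$ and $T$,
\begin{gather*}
u_n\to u\ \text{ in }C([0,T],L^2(B))\text{ and almost everywhere},\\
\mu_n\rightharpoonup\mu\ \text{ in }L^2(0,T;H^1(B)).
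\end{gather*}
The functions $f_n(u_n)$ are bounded in $L^2((0,T)\times B)$ and converge to $f(u)$ almost everywhere, hence also weakly. So $u$ and $\mu$ satisfy \eqref{CH}. Weak lower semicontinuity of the norms and Fatou's lemma, applied to $|F_n(u_n(t))|$ at each fixed $t$, give \eqref{sol} and \eqref{est}. The theorem is proved.
\end{proof}

\begin{remark}
Estimate \eqref{D2} corresponds to \cite[Lemma 3.3]{PZ}. The new step is \eqref{mu}. It replaces the $L^6$-estimate \cite[Lemma 3.2]{PZ}, the Sobolev inequality, the weighted interpolation and the polynomial weights. Those were the steps which required $d=3$, $g\in L^6_b$ and the growth condition on $f$.
\end{remark}

\section{Uniqueness}\label{s4}

In this section $d=3$ and, besides \eqref{f},
\begin{equation}\label{fprime}
|f'|\le C(1+|F|).
\end{equation}
This condition comes from \cite{EKZ} and follows from the assumptions of \cite[Theorem 4.1]{PZ}. We use the $H^{-1}$-method of those papers. The only change is that we multiply by the weight before inverting $1-\Delta$, which avoids elliptic regularity in weighted spaces.

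\begin{theorem}\label{unique}
Any two solutions $u_1,u_2$ on $[0,T]$ with the same $g\in L^2_b$ satisfy
\begin{equation}\label{lip}
\|u_1(t)-u_2(t)\|_{W^{-1,2}_b}\le C_T\|u_1(0)-u_2(0)\|_{W^{-1,2}_b},\qquad t\in[0,T],
\end{equation}
where $C_T$ depends only on $f$, $T$ and $\sup_{t\le T}\|u_i(t)\|_{\Phi_b}$, $i=1,2$.
\end{theorem}

\begin{proof}
We first check that $f(u)\in L^2_{b,T}$ for every solution. For almost every $t$, test the equation $-\Delta u+f_0(u)=\mu-g-\psi(u)=:h$ with the bounded $H^1$-function $\chi^2q$, where $\chi\in C_0^\infty$ and $q:=\max(-k,\min(f_0(u),k))$. Since $\nabla u\cdot\nabla q\ge0$ and $f_0(u)q\ge q^2$, we get
$$
\|\chi q\|_{L^2}\le\|\chi h\|_{L^2}+2\|\nabla\chi\cdot\nabla u\|_{L^2}.
$$
Letting $k\to\infty$, integrating the square in time and translating $\chi$ gives the claim.

Let $l:=(f(u_1)-f(u_2))/(u_1-u_2)$, with $l=0$ where $u_1=u_2$. Then $l\ge-K$. By \eqref{fprime} and the convexity of $F_0$, we have $|l|\le C(1+F_0(u_1)+F_0(u_2))$, so $\|l(t)\|_{L^1_b}\le C$. Take $\varphi=\varphi_{1,x_0}$ and put
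$$
v:=\varphi(u_1-u_2),\qquad m:=\varphi(\mu_1-\mu_2),\qquad w:=(1-\Delta)^{-1}v.
$$
Then $v,m\in L^2(0,T;H^1)$, $lv\in L^2(0,T;L^2)$ and
$$
\Dt v=\varphi\Delta(m/\varphi),\qquad m=-\Delta v+b\cdot\nabla v+cv+lv,
$$
where the coefficients $b$ and $c$ are bounded by \eqref{weight}. Moreover, $\varphi^{-1}\Delta(\varphi w)=z-v$, where $z:=w+\varphi^{-1}(2\nabla\varphi\cdot\nabla w+w\Delta\varphi)$ satisfies
$$
\|z\|_{H^1}\le C\|v\|_{L^2},\qquad\|z\|_{H^2}\le C\|v\|_{H^1}.
$$
Testing the equation for $v$ with $w$, we therefore obtain
$$
\frac12\frac d{dt}\|v\|^2_{H^{-1}}=\int m(z-v)\le-\|v\|^2_{H^1}+C\|v\|_{L^2}\|v\|_{H^1}+\int lv(z-v).
$$
Since $-l\le2K-|l|$, we have $lv(z-v)\le2Kv^2+|l|z^2$. We tile $\R^3$ by unit cubes $Q$ and use Agmon's inequality $\|z\|^2_{L^\infty(Q)}\le C\|z\|_{H^1(Q)}\|z\|_{H^2(Q)}$ (see \cite{Te}) and the Cauchy-Schwarz inequality:
$$
\int|l|z^2\le C\sum_Q\|z\|^2_{L^\infty(Q)}\le C\|z\|_{H^1}\|z\|_{H^2}\le C\|v\|_{L^2}\|v\|_{H^1}.
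$$
As $\|v\|^2_{L^2}\le\|v\|_{H^{-1}}\|v\|_{H^1}$, Young's inequality now gives $\frac d{dt}\|v\|^2_{H^{-1}}\le C\|v\|^2_{H^{-1}}$, uniformly in $x_0$. By a partition of unity and \eqref{weight}, $\sup_{x_0}\|\varphi_{1,x_0}h\|_{H^{-1}}$ is an equivalent norm on $W^{-1,2}_b$. So \eqref{lip} follows from Gronwall's inequality.
\end{proof}

\section{Singular potentials}\label{s5}

Let $d$ be arbitrary again, and suppose that
\begin{equation}\label{sing}
f\in C^1(-1,1),\qquad f(0)=0,\qquad f'\ge-K_0,\qquad\lim_{s\to\pm1}F(s)=+\infty
\end{equation}
for some $K_0\ge0$. The definitions of $\Phi_b$ and of a solution now include the condition $|u|<1$ almost everywhere. Put
$$
f_0(s):=f(s)+(K_0+1)s,\qquad\psi(s):=-(K_0+1)\max(-1,\min(s,1)).
$$
Then \eqref{f} and \eqref{F} hold on $(-1,1)$. The sublevel sets of $F_0$ are compact in $(-1,1)$, so the function \eqref{omega} is still finite.

\begin{theorem}\label{singular}
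Let \eqref{sing} hold, $g\in L^2_b$ and $u_0\in\Phi_b$. Then \eqref{CH} has a global solution which satisfies \eqref{est}.
\end{theorem}

\begin{proof}
We use the approximation from the proof of Theorem \ref{main} with $I_n:=[-1+\frac1n,1-\frac1n]$. The functions $f_n$ are again globally Lipschitz on $\R$, and again $\omega_n\le3\omega$ and $M_n\le CM$. So the same bounds hold and produce a limit $u$. If $s_n\to s$ with $|s|\ge1$, then the points $b_n\in I_n$ nearest to $s_n$ tend to $\pm1$, and $F_{0,n}(s_n)\ge F_0(b_n)\to\infty$. Since $F_{0,n}(u_n(t))$ is bounded in $L^1_b$, Fatou's lemma shows that $|u(t)|<1$ almost everywhere, for every $t$. Hence $f_n(u_n)\to f(u)$ almost everywhere, and the passage to the limit is unchanged.
\end{proof}

\begin{remark}
In \cite[Theorem 6.1]{PZ}, $d=3$, the functions $|f|$ and $f'$ tend to $+\infty$ at $\pm1$, $f(0)=0$, and $|f|\le\beta|F|^\kappa+C$ with $\kappa>1$. These assumptions imply \eqref{sing} and $\omega(\lambda)\le C(1+\lambda)^{2\kappa}$. The right-hand side of \eqref{est} is then at most $C(1+T)^{3/2}M^{3\kappa-1/2}$, which is the bound of that theorem with $T^{3/2}$ in place of $T^{3\kappa+1}$. Theorem \ref{singular} also covers the borderline case $f(u)=u/(1-u^2)-\alpha u$. As in \cite{PZ}, the logarithmic potential, for which $F$ is bounded, is not covered.
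\end{remark}

\end{document}
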